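\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{{\boldsymbol F}}
\newcommand{\GG}{{\boldsymbol G}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\Hn}{\mathscr{H}^{n-1}}
\newcommand{\Ln}{\mathscr{L}^{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dr}{\,{\rm d}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\tr}[1]{\langle \FF\cdot\nu,\phi\rangle_{\partial #1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

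\begin{document}

\title{Cauchy Fluxes and Gauss-Green Formulas\\ by Integration over Level Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Chen, Comi, and Torres on Gauss-Green formulas and Cauchy fluxes over arbitrary open sets. The field representing a Cauchy flux is obtained by integrating the flux over the level sets of a Lipschitz function. A formula for the flux out of an intersection shows that this integral is linear in the function, and the Radon-Nikodym theorem then produces the field together with its divergence. The construction uses neither approximation by cubes nor any theory of normal traces. It also recovers the flux on all Borel subsets of almost every level surface. The interior and exterior Gauss-Green formulas, with distance or smooth approximations, and the formula along a regular Lipschitz deformation are deduced from a single lemma, whose exceptional set does not depend on the test function.
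\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with the two principal results of Chen-Comi-Torres \cite{CCT} on vector fields $\FF\in L^p$, $1\le p\le\infty$, whose divergence is a measure. The first is the Gauss-Green formula
\begin{equation}\label{intro1}
\int_U\phi\dr\dv\FF+\int_U\FF\cdot\nabla\phi\dr x
=-\lim_{k\to\infty}\int_{\partial U_k}\phi\,\FF\cdot\nu_{U_k}\dr\Hn
\end{equation}
for an arbitrary open set $U$ and suitable interior approximations $U_k$, together with its exterior counterpart \cite[Theorems 5.1, 5.3, 7.1, 7.2, 7.4, 7.5]{CCT}. The second, to which the first leads, says that every Cauchy flux $\Fc$ is represented by such a field, and that the flux out of \emph{every} open set is given by \eqref{intro1} with $\phi\equiv1$ \cite[Theorem 9.1]{CCT}. We prove both results in full. Two conventions that are implicit in the second are spelled out in Remarks \ref{rem:local} and \ref{rem:unique}.

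Normal traces were obtained as limits along Lipschitz deformations by Chen-Frid \cite{CF}, and as limits of averages over boundary layers by Schuricht \cite{Sch} and \v{S}ilhav\'y \cite{S09}. The proof of \eqref{intro1} in \cite{CCT} tests the divergence against truncated distance functions and differentiates with respect to the level, as in the slicing of normal currents \cite[4.2.1]{Fed}. Chen-Irving-Torres \cite{CIT} extended the formula to measure-valued fields by disintegration. We keep the slicing idea, but apply it to an arbitrary Lipschitz function through the vector form of the coarea formula. Then there is no need for a product rule, a study of the level sets of the distance, a diagonal argument for smooth sets, or the nondegeneracy of a regularized distance.

The main change of method concerns Cauchy fluxes. In \cite{CCT}, the components of $\FF$ are built from the fluxes through coordinate rectangles by a theorem of Fuglede. Two theorems of Degiovanni-Marzocchi-Musesti \cite{DMM} then show that $\dv\FF$ is a measure and that the Gauss-Green formula holds on almost every cube. Finally, $\partial U$ is covered by cubes, and the distributional trace on the resulting layer is localized and compared with the flux.

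We replace these steps by one identity. The axioms directly imply that the net flux is a signed measure $\mu$. Write $\Fc_U(B)$ for the flux through $B\cap\partial U$. If the boundaries of $A$ and $U$ meet in a negligible set, then
\[
\mu(A\cap U)=\Fc_U(A)+\Fc_A(U).
\]
Taking $U=\{u>t\}$ and integrating in $t$, we find
\begin{equation}\label{intro2}
\int_0^\infty\Fc_{\{u>t\}}(A)\dr t=\int_Au\dr\mu-\int u\dr\Fc_A .
\end{equation}
The left side is a measure in $A$, whose density is at most $h|\nabla u|$ in absolute value, where $h$ is the majorant of the flux. The right side is linear in $u$. These two facts force the density to be $-\FF\cdot\nabla u$ for a single field $\FF$. For large $A$, identity \eqref{intro2} then reads $\dv\FF=\mu$.

The plan is as follows. In \S2, we fix the notation and state the textbook tools. In \S3, we prove the lemma on level sets and the interior and exterior formulas. Smooth approximations are treated in \S4, and Lipschitz deformations in \S5. In \S6, we prove the representation theorem; the construction of the field there is independent of \S3--\S5.

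\section{Notation and Background on Divergence-Measure Fields}

Let $\Omega\subset\R^n$ be open, $n\ge2$, and let $p'$ be the exponent conjugate to $p\in[1,\infty]$. We write $\FF\in\DM^p(\Omega)$ if $\FF\in L^p(\Omega;\R^n)$ and $\dv\FF$ is a finite signed measure, and define $\DM^p_\loc(\Omega)$ accordingly. An arbitrary Borel representative of $\FF$ is fixed. The reduced boundary of a set $E$ of locally finite perimeter is $\partial^*E$, and $\nu_E$ is its \emph{inner} normal. All integrals are taken within $\Omega$.

\begin{definition}
Let $\FF\in\DM^p_\loc(\Omega)$. A function $\phi\in C^0(\Omega)$ is \emph{admissible} if $\nabla\phi\in L^{p'}_\loc(\Omega;\R^n)$. For such $\phi$, put
\[
m_\phi:=\phi\,\dv\FF+(\FF\cdot\nabla\phi)\,\Ln,\qquad \tr{E}:=m_\phi(E).
\]
The second expression, the \emph{normal trace}, is defined for Borel sets $E\subset\Omega$ with $|m_\phi|(E)<\infty$.
\end{definition}

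If $\phi$ is admissible and compactly supported, its mollifications $\phi_\delta$ satisfy
\begin{equation}\label{moll}
\phi_\delta\to\phi\ \text{ uniformly},\qquad |m_{\phi_\delta}-m_\phi|(\Omega)\to0.
\end{equation}
This follows from H\"older's inequality if $p>1$, and from dominated convergence if $p=1$. By the definition of $\dv\FF$, we infer that
\begin{equation}\label{zero}
m_\phi(\Omega)=0\qquad\text{for every compactly supported admissible $\phi$.}
\end{equation}

Besides basic measure theory, Sard's theorem, and the area formula, we use two classical results.

\begin{theorem}[Coarea formulas {\cite[Theorems 2.93, 3.40, 3.59]{AFP}}]
Let $u\in\Lip_\loc(\Omega)$ and $E_t:=\{x\in\Omega:u(x)>t\}$. Then $E_t$ has locally finite perimeter in $\Omega$ for a.e.\ $t$, and
\begin{align}
\int_\Omega g|\nabla u|\dr x&=\int_\R\int_{\{u=t\}}g\dr\Hn\dr t=\int_\R\int_{\partial^*E_t}g\dr\Hn\dr t,\label{co1}\\
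\int_\Omega\GG\cdot\nabla u\dr x&=\int_\R\int_{\partial^*E_t}\GG\cdot\nu_{E_t}\dr\Hn\dr t\label{co2}
\end{align}
for all Borel functions $g\ge0$ and all Borel fields $\GG$ with $|\GG||\nabla u|\in L^1(\Omega)$.
\end{theorem}

The notation $E_t$ is kept throughout. Within $\Omega$, we have $\partial^*E_t\subset\partial E_t\subset\{u=t\}$. By \eqref{co1}, these three sets agree up to $\Hn$-null sets for a.e.\ $t$.

\begin{theorem}[De Giorgi-Letta criterion {\cite[Theorem 1.53]{AFP}}]\label{DGL}
Let $\alpha$ be a nonnegative increasing function on the open subsets of an open set $X\subset\R^n$, with $\alpha(\emptyset)=0$. Suppose that $\alpha$ is finitely subadditive, is additive on pairs of disjoint sets, and satisfies $\alpha(U)=\sup\{\alpha(V):V\Subset U\}$ for all $U$. Then $\alpha$ extends to a Borel measure on $X$.
\end{theorem}

\section{The Gauss-Green Formulas on Arbitrary Open Sets}

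All the Gauss-Green formulas of this paper are limits of the following one.

\begin{lemma}\label{level}
Let $\FF\in\DM^p_\loc(\Omega)$ and $u\in\Lip_\loc(\Omega)$. There is a null set $\Nc\subset\R$, depending only on $\FF$ and $u$, such that
\begin{equation}\label{slice}
m_\phi(E_t)=-\int_{\partial^*E_t}\phi\,\FF\cdot\nu_{E_t}\dr\Hn
\end{equation}
for every $t\notin\Nc$ and every admissible $\phi$ with $\supp\phi\cap E_t\Subset\Omega$.
\end{lemma}

\begin{proof}
Let first $\phi\in C^1_c(\Omega)$. Applying \eqref{zero} to $\phi\,(u-s)^+$ gives the middle equality in
\[
\int_s^\infty m_\phi(E_t)\dr t=\int_\Omega(u-s)^+\dr m_\phi
=-\int_{E_s}\phi\,\FF\cdot\nabla u\dr x
=-\int_s^\infty\!\!\int_{\partial^*E_t}\phi\,\FF\cdot\nu_{E_t}\dr\Hn\dr t .
\]
The other two are Fubini's theorem and \eqref{co2}. Differentiation in $s$ yields \eqref{slice} for a.e.\ $t$.

For each set in a compact exhaustion of $\Omega$, choose a countable $C^1$-dense family among the $C^1$ functions supported in it. Outside one null set $\Nc$, formula \eqref{slice} holds for all these functions, $E_t$ has locally finite perimeter, and, by \eqref{co1}, $\FF$ is $\Hn$-integrable on $K\cap\partial^*E_t$ for every compact $K\subset\Omega$. For fixed $t\notin\Nc$, the formula extends to $C^1_c(\Omega)$ by density, and to compactly supported admissible functions by \eqref{moll}. In the general case, multiply $\phi$ by a cutoff equal to $1$ on $\supp\phi\cap E_t$. This changes $\phi$ neither on the open set $E_t$ nor, by continuity, on $\Omega\cap\partial E_t$.
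\end{proof}

Let $U\subset\Omega$ be open; we leave aside the trivial case $\partial U=\emptyset$. Let $d$ be the signed distance from $\partial U$, positive in $U$. Let $\rho$ be any Lipschitz function on $\R^n$ with $C^{-1}\le\rho/d\le C$ off $\partial U$ for some $C\ge1$, and set
\[
U^{\eps,\rho}:=\{\rho>\eps\},\qquad U_{\eps,\rho}:=\{\rho>-\eps\}.
\]
The two cases considered in \cite{CCT} are $\rho=d$ and Lieberman's regularized distance \cite{L}, which is $C^\infty$ off $\partial U$. For $\phi\in C^0(\Omega)$ with $\nabla\phi\in L^{p'}(\Omega;\R^n)$, the hypotheses for the interior and exterior formulas are, respectively:
\begin{itemize}
\item[(I)] $\phi$ is bounded, and $\supp\phi\cap\{d>\delta\}\Subset\Omega$ for all $\delta>0$. The latter is automatic if $U$ is bounded.
\item[(E)] Either $U\Subset\Omega$, or $\overline U\subset\Omega$ and $\phi$ has compact support in $\Omega$.
\end{itemize}

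\begin{theorem}[Interior and exterior normal traces]\label{GG}
Let $\FF\in\DM^p(\Omega)$, $1\le p\le\infty$, and let $U,\rho$ be as above. There is a null set $\Nc$, independent of $\phi$, such that, for every sequence of positive numbers $\eps_k\notin\Nc$ tending to $0$,
\begin{align}
\tr{U}&=-\lim_{k\to\infty}\int_{\partial^*U^{\eps_k,\rho}}\phi\,\FF\cdot\nu_{U^{\eps_k,\rho}}\dr\Hn&&\text{under {\rm(I)}},\label{int}\\
\tr{\overline U}&=-\lim_{k\to\infty}\int_{\partial^*U_{\eps_k,\rho}}\phi\,\FF\cdot\nu_{U_{\eps_k,\rho}}\dr\Hn&&\text{under {\rm(E)}}.\label{ext}
\end{align}
If $\rho$ is $C^\infty$ off $\partial U$, then $\Nc$ can be chosen so that all these sets have $C^\infty$ boundary.
\end{theorem}

\begin{proof}
Apply Lemma \ref{level} to $u=\rho$, and enlarge $\Nc$ to be symmetric about $0$. Under (I), the measure $m_\phi$ is finite, \eqref{slice} holds at $t=\eps_k$ because $U^{\eps,\rho}\subset\{d>\eps/C\}$, and $U^{\eps,\rho}\uparrow U$ as $\eps\downarrow0$. This gives \eqref{int}. Under (E), $\supp\phi\cap U_{\eps,\rho}\Subset\Omega$ for small $\eps$. Hence $m_\phi$ is finite on $\Omega\cap U_{\eps,\rho}$, and \eqref{slice} holds at $t=-\eps_k$ for large $k$. Since $U_{\eps,\rho}\downarrow\overline U$, we obtain \eqref{ext}. For the last assertion, add to $\Nc$ the critical values of $\pm\rho$ off $\partial U$, which form a null set by Sard's theorem.
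\end{proof}

\section{Normal Traces via Smooth Approximating Sets}

Smooth approximations can also be obtained without a regularized distance.

\begin{theorem}\label{smooth}
Let $\FF\in\DM^p(\Omega)$, and let $U\subset\Omega$ be open. Let $\phi$ range over the continuous functions on $\Omega$ with $\nabla\phi\in L^{p'}(\Omega;\R^n)$.
\begin{itemize}
\item[\rm(i)] There are open sets $U_k\Subset U$ with $C^\infty$ boundary, increasing to $U$, such that
\[
\tr{U}=-\lim_{k\to\infty}\int_{\partial U_k}\phi\,\FF\cdot\nu_{U_k}\dr\Hn\qquad\text{for all bounded $\phi$.}
\]
\item[\rm(ii)] If $\overline U\subset\Omega$, there are open sets $V_k\subset\Omega$ with $C^\infty$ boundary, decreasing to $\overline U$, such that
\[
\tr{\overline U}=-\lim_{k\to\infty}\int_{\partial V_k}\phi\,\FF\cdot\nu_{V_k}\dr\Hn\qquad\text{whenever {\rm(E)} holds.}
\]
If $U\Subset\Omega$, then $V_k\Subset\Omega$.
\end{itemize}
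\end{theorem}

\begin{proof}
For an open set $W\subset\R^n$, choose nonnegative $\psi_j\in C^\infty_c(W)$ with $\bigcup_j\{\psi_j>0\}=W$ and $\|\psi_j\|_{C^j}\le2^{-j}$. Then $w_W:=\sum_j\psi_j$ is smooth and $\{w_W>0\}=W$. By uniform convergence, $\{w_W>t\}\Subset W$ for $t>0$.

For (i), take $u=w_U$ and $U_k=\{u>\eps_k\}$. For (ii), choose an open set $W$ with $\overline U\subset W\subset\Omega$, and with $W\Subset\Omega$ if $U\Subset\Omega$. Put
\[
v=w_{\R^n\setminus\overline U},\qquad u=-\frac{v}{v+w_W},\qquad V_k=\{u>-\eps_k\}.
\]
This $u$ is smooth and nonpositive, vanishes exactly on $\overline U$, and equals $-1$ off $W$. In both cases, Sard's theorem provides $1>\eps_k\downarrow0$ such that the levels used are regular values of $u$ outside the null set of Lemma \ref{level}. Let $k\to\infty$ in \eqref{slice}.
\end{proof}

\section{The Gauss-Green Formula along Lipschitz Deformations}

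The following notion is due to Chen-Frid \cite{CF}; see also \cite[\S2]{CCT}.

\begin{definition}
Let $U$ be a bounded open set with Lipschitz boundary. A \emph{Lipschitz deformation} of $\partial U$ is a bi-Lipschitz embedding $\Psi:\partial U\times[0,1]\to\overline U$ such that $\Psi_0={\rm Id}$ and each $\Psi_\tau(\partial U)$ is the boundary of an open set $W_\tau\subset U$, where $\Psi_\tau:=\Psi(\cdot,\tau)$. It is \emph{regular} if the tangential Jacobians $J^{\partial U}\Psi_\tau$ tend to $1$ in $L^1(\partial U;\Hn)$ as $\tau\to0$.
\end{definition}

We construct one by moving the boundary along a transversal field, a standard device for which we refer to Hofmann-Mitrea-Taylor \cite{HMT} and Ball-Zarnescu \cite{BZ}.

\begin{theorem}\label{lip}
Every bounded open set $U$ with Lipschitz boundary has a regular Lipschitz deformation $\Psi$ with the following property. If $U\subset\Omega$ and $\FF\in\DM^p(\Omega)$, there is a null set $\Nc$ such that
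\begin{equation}\label{lipGG}
\tr{U}=-\lim_{\tau\downarrow0,\ \tau\notin\Nc}\int_{\partial U}(\phi\,\FF\cdot\nu_{W_\tau})\circ\Psi_\tau\;J^{\partial U}\Psi_\tau\dr\Hn
\end{equation}
for all bounded $\phi\in C^0(\Omega)$ with $\nabla\phi\in L^{p'}(\Omega;\R^n)$.
\end{theorem}

\begin{proof}
There are three steps.

\smallskip
1. Near each boundary point, $U=\{g>0\}$, where $g(y)=y_n-\gamma(y')$ in suitable coordinates and $\gamma$ is Lipschitz. There $\nu_U=\nabla g/|\nabla g|$ and $e_n\cdot\nu_U\ge(1+\Lip(\gamma)^2)^{-1/2}$ a.e.\ on $\partial U$. Gluing finitely many of these vectors $e_n$ by a partition of unity, we obtain $H\in C^\infty_c(\R^n;\R^n)$ and $\kappa>0$ with $H\cdot\nu_U\ge2\kappa$ a.e.\ on $\partial U$. Let $\Phi_t$ be the flow of $H$.

In each chart, $\nabla g$ is independent of $y_n$ and $|\nabla g|\ge1$. By the uniform continuity of $H$, we have $H\cdot\nabla g\ge\kappa$ a.e.\ in a smaller neighborhood of the boundary point. On compact subsets of this neighborhood, the mollifications satisfy $H\cdot\nabla g_\delta\ge\kappa-O(\delta)$. Hence $g$ increases there at rate at least $\kappa$ along every trajectory. Since $g$ is Lipschitz and vanishes on $\partial U$, compactness yields $c,T>0$ such that
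\begin{equation}\label{enter}
d(\Phi_t(x))\ge ct\qquad\text{for $x\in\partial U$ and $0\le t\le T$.}
\end{equation}
After rescaling $H$, we may take $T=1$.

\smallskip
2. Set $\Psi(x,t):=\Phi_t(x)$ and $W_t:=\Phi_t(U)$, so that $\partial W_t=\Psi_t(\partial U)$. The maps $\Phi_t$, $|t|\le1$, are uniformly Lipschitz. For $x,y\in\partial U$ and $0\le s\le t\le1$, we therefore have
\begin{equation}\label{sep}
\begin{gathered}
c(t-s)\le|\Phi_{t-s}(x)-y|\le C|\Phi_t(x)-\Phi_s(y)|,\\
|x-y|\le|\Phi_{t-s}(x)-y|+\|H\|_\infty(t-s).
\end{gathered}
\end{equation}
Thus $\Psi$ is bi-Lipschitz. By \eqref{enter}, a trajectory cannot leave $\overline U$. Hence the open set $W_t$ lies in the interior of $\overline U$, which is $U$, and so $W_t\subset W_s$ for $s\le t$. The deformation is regular because $\nabla\Phi_t$ tends uniformly to the identity matrix as $t\to0$.

\smallskip
3. Put $u(y):=\int_0^1\chi_{W_t}(y)\dr t$. The set $\{t\in[0,1]:y\in W_t\}$ is a relatively open initial interval, so $\{u>t\}=W_t$ for $0\le t<1$. If $u(y)<s<t<u(x)$, the segment from $x$ to $y$ meets both $\partial W_t$ and $\partial W_s$, and \eqref{sep} gives $c(t-s)\le C|x-y|$. Thus $u$ is Lipschitz. In particular, $W_t\Subset U$ for $t>0$, and $W_t\uparrow U$ as $t\downarrow0$. For a.e.\ $t$, we may replace $\partial^*W_t$ by $\Psi_t(\partial U)$ in \eqref{slice}. The area formula and the limit $t\downarrow0$ give \eqref{lipGG}.
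\end{proof}

\section{Representation of Cauchy Fluxes by Divergence-Measure Fields}

Cauchy fluxes were introduced by Gurtin-Martins \cite{GM}. Representation theorems were proved by Ziemer \cite{Z} for sets of finite perimeter, by \v{S}ilhav\'y \cite{S91} for unbounded fields, and by Degiovanni-Marzocchi-Musesti \cite{DMM} and Chen-Torres-Ziemer \cite{CTZ} for productions bounded by a measure. Measure-valued fields, which we do not consider, are treated in \cite{S08,CIT}; in \cite{CIT}, the net flux is assumed from the outset to be a signed measure. Irving-Sharif \cite{IS} compare the classes of surfaces used in these theories.

Several ingredients of the proof below have precedents. The right side of \eqref{intro2} is a virtual power, and for linear $u$ it is the expression in Signorini's mean stress formula. The relation between fluxes and powers is studied in \cite{AO,MM}, functions replace bodies in \cite{DMM2}, and proofs of Cauchy's theorem without tetrahedra are given in \cite{FV,S91}. Segev-de Botton \cite{SdB} and Gol'dshtein-dell'Isola-Segev \cite{GdS} recover the stress by testing a power against coordinate functions; they assume that the power is additive in the body and linear in the test function. The argument with rational vectors in Step 3 is of a kind familiar from chain rules for metric currents \cite{AK}. The use of a thin boundary layer in Step 1 is adapted from \cite{CCT}. Our contribution is to obtain additivity, linearity, and the gradient bound at once from the flux axioms, through \eqref{intro2}.

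\begin{definition}[Cauchy fluxes]\label{flux}
A \emph{Cauchy flux} in $\Omega$ assigns a real number $\Fc(S,U)$ to each open set $U\Subset\Omega$ and each Borel set $S\subset\partial U$. The set $U$ serves only to select a side of $S$, in the sense that
\begin{equation}\label{local}
\Fc(W\cap\partial U,U)=\Fc(W\cap\partial V,V)\qquad\text{if $W$ is open and $U\cap W=V\cap W$.}
\end{equation}
Moreover, for some Radon measure $\sigma\ge0$ on $\Omega$ and some Borel function $0\le h\in L^1_\loc(\Omega)$:
\begin{itemize}
\item[(a)] $\Fc(\cdot,U)$ is finitely additive;
\item[(b)] $|\Fc(\partial U,U)|\le\sigma(U)$;
\item[(c)] $|\Fc(S,U)|\le\int_Sh\dr\Hn$, where the integral may be infinite.
\end{itemize}
We abbreviate $\Fc(\partial U,U)$ to $\Fc(\partial U)$.
\end{definition}

\begin{remark}\label{rem:local}
Conditions (a)--(c) are those of \cite[Definition 9.2]{CCT}. Property \eqref{local} is implicit there in the notation $\Fc(S)$. It is used in Steps 1 and 3 of the proof of \cite[Theorem 9.1]{CCT}, where one surface is regarded as part of the boundaries of different sets, and a localization axiom of this kind is explicit in \cite{CIT}. Without this convention the theorem is false. Indeed, fix a ball $B\Subset\Omega$, and let $\Fc(S,B)=\Hn(S)$ and $\Fc(S,U)=0$ for $U\ne B$. Then (a)--(c) hold. But no measure can vanish on all smaller concentric balls and be nonzero on $B$, as assertion (i) below would require of $\dv\FF$.
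\end{remark}

One assertion of the theorem refers to the maps of Ball-Zarnescu \cite[Theorem 5.1]{BZ}. For a bounded domain $U$ of class $C^0$ with regularized distance $\rho$, and for small $\eps\ge0$, these are homeomorphisms $f(\eps,\cdot)$ of $\R^n$, jointly continuous in $(\eps,x)$ and $C^\infty$ off $\partial U$, with $f(0,\cdot)={\rm Id}$ and $f(\eps,U)=U^{\eps,\rho}$. We quote this result, as \cite{CCT} does. Here it only describes the approximating sets and is not used to prove any formula.

\begin{theorem}\label{main}
Let $\Fc$ be a Cauchy flux in $\Omega$. There is a unique $\FF\in\DM^1_\loc(\Omega)$ such that, for every nonnegative $u\in\Lip_c(\Omega)$ and a.e.\ $t>0$,
\begin{equation}\label{rep}
\Fc(S,E_t)=-\int_S\FF\cdot\nu_{E_t}\dr\Hn\qquad\text{for all Borel sets $S\subset\partial E_t$.}
\end{equation}
It satisfies $|\FF|\le h$ a.e.\ and $|\dv\FF|\le\sigma$. For every open set $U\Subset\Omega$, the following hold.
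\begin{itemize}
\item[\rm(i)] For every $\phi\in C^1_c(\Omega)$ equal to $1$ near $\partial U$, and for the smooth sets $U_k$ of Theorem {\rm\ref{smooth}},
\[
\Fc(\partial U)=\dv\FF(U)=\tr{U}=-\lim_{k\to\infty}\int_{\partial U_k}\FF\cdot\nu_{U_k}\dr\Hn .
\]
\item[\rm(ii)] If $\chi_U\FF\in\DM^1_\loc(\Omega)$, the normal trace is a finite measure $\mu_b$ on $\partial U$, and $\Fc(\partial U)=\mu_b(\partial U)$.
\item[\rm(iii)] If $U$ is a domain of class $C^0$, then, for a suitable sequence $\eps_k\downarrow0$, the sets $U^{\eps_k,\rho}=f(\eps_k,U)$ are smooth and
\[
\Fc(\partial U)=-\lim_{k\to\infty}\int_{\partial U^{\eps_k,\rho}}\FF\cdot\nu_{U^{\eps_k,\rho}}\dr\Hn .
\]
\item[\rm(iv)] If $U$ has Lipschitz boundary, there are a regular Lipschitz deformation $\Psi$ and a sequence $\eps_k\downarrow0$ such that
\[
\Fc(\partial U)=-\lim_{k\to\infty}\int_{\partial U}(\FF\cdot\nu_{W_{\eps_k}})\circ\Psi_{\eps_k}\;J^{\partial U}\Psi_{\eps_k}\dr\Hn .
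\]
\end{itemize}
\end{theorem}

\begin{proof}
For Borel sets $B\subset\Omega$ and open sets $U\Subset\Omega$, write
\[
\lambda(B):=\int_Bh\dr\Hn,\qquad \Fc_U(B):=\Fc(B\cap\partial U,U),\qquad P(U):=\Fc(\partial U).
\]
Let $\Ac$ be the class of open sets $A\Subset\Omega$ with $\lambda(\partial A)<\infty$. It is closed under finite intersections. For $A\in\Ac$, the set function $\Fc_A$ is finitely additive and dominated by a finite measure, so it is a finite signed measure. If $0\le u\in\Lip_c(\Omega)$ and $A\in\Ac$, then
\begin{equation}\label{generic}
E_t\in\Ac\quad\text{and}\quad\lambda(\partial A\cap\partial E_t)=0\qquad\text{for a.e.\ $t>0$.}
\end{equation}
The first assertion follows from \eqref{co1}, and the second holds because the sets $\partial E_t$ are pairwise disjoint. Taking $u=\dist(\cdot,\R^n\setminus U)$, we see that every open set $U\Subset\Omega$ is the union of an increasing sequence of sets as in \eqref{generic}. In particular, $\Ac$ generates the Borel sets of $\Omega$, and each compact subset of $\Omega$ lies in a member of $\Ac$. The rest of the proof consists of five steps.

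\smallskip
1. \emph{The net flux is a measure.} Let $V\subset U\Subset\Omega$ be open, and let $K\subset V$ be compact. The boundary of $U\setminus K$ is the disjoint union of its part outside $K$, which is $\partial U$, and its part in $V$. By (a) and \eqref{local},
\[
P(U\setminus K)=P(U)+\Fc_{V\setminus K}(V).
\]
Subtracting the same identity for $U=V$ and using (b), we get $|P(U)-P(V)|\le\sigma(U\setminus K)+\sigma(V\setminus K)$. Letting $K$ exhaust $V$, we obtain
\begin{equation}\label{cont}
|P(U)-P(V)|\le\sigma(U\setminus V).
\end{equation}

Next, let $U,V\Subset\Omega$ be any open sets with $\lambda(\partial U\cap\partial V)=0$. Apart from a subset of $\partial U\cap\partial V$, which carries no flux by (c), the boundary of $U\cap V$ is the disjoint union of its parts in $V$ and in $U$. Likewise, the boundary of $U\cup V$ is the disjoint union of its parts outside $\overline V$ and outside $\overline U$. By (a) and \eqref{local},
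\begin{equation}\label{cap}
P(U\cap V)=\Fc_U(V)+\Fc_V(U),\qquad P(U\cup V)=\Fc_U(\Omega\setminus\overline V)+\Fc_V(\Omega\setminus\overline U).
\end{equation}
Since $\Fc_U(\partial V)=\Fc_V(\partial U)=0$, addition gives
\begin{equation}\label{mod}
P(U\cap V)+P(U\cup V)=P(U)+P(V).
\end{equation}
By \eqref{cont}, $P(U_k)\to P(U)$ whenever $U_k\uparrow U\Subset\Omega$. Hence the exhaustions \eqref{generic} extend \eqref{mod} first to arbitrary $U$ and $V\in\Ac$, and then to all open sets $U,V\Subset\Omega$.

By (b), \eqref{cont}, and \eqref{mod}, the function $\alpha:=P+\sigma$ satisfies the hypotheses of Theorem \ref{DGL} in every open set $X\Subset\Omega$, and $0\le\alpha\le2\sigma$. The resulting finite measures are compatible, since they agree on open sets. Subtracting $\sigma$, we obtain a locally finite signed measure $\mu$ on $\Omega$ with
\begin{equation}\label{mu}
|\mu|\le\sigma,\qquad P(U)=\mu(U)\quad\text{for all open sets $U\Subset\Omega$.}
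\end{equation}

\smallskip
2. \emph{Integration over the levels.} Let $0\le u\in\Lip_c(\Omega)$ and $A\in\Ac$. By \eqref{generic}, \eqref{cap}, and \eqref{mu},
\begin{equation}\label{swap}
\Fc_{E_t}(A)=\mu(A\cap E_t)-\Fc_A(E_t)\qquad\text{for a.e.\ $t>0$.}
\end{equation}
The right side is a difference of monotone functions of $t$. Hence $t\mapsto\Fc_{E_t}(B)$ is Lebesgue measurable for $B\in\Ac$, and also for $B=\Omega$ (take $A\supset\supp u$). Since a.e.\ $\Fc_{E_t}$ is a finite measure, the $\pi$--$\lambda$ theorem gives measurability for all Borel sets $B\subset\Omega$. By (c) and \eqref{co1},
\[
\int_0^\infty|\Fc_{E_t}(B)|\dr t\le\int_Bh|\nabla u|\dr x .
\]
Thus the additive set function $B\mapsto\int_0^\infty\Fc_{E_t}(B)\dr t$ is a measure with a Radon-Nikodym density $q_u$:
\begin{equation}\label{dens}
\int_0^\infty\Fc_{E_t}(B)\dr t=\int_Bq_u\dr x,\qquad |q_u|\le h|\nabla u|\quad\text{a.e.}
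\end{equation}
Integrating \eqref{swap} in $t$ and using Fubini's theorem, we find
\begin{equation}\label{key}
\int_Aq_u\dr x=\int_Au\dr\mu-\int u\dr\Fc_A\qquad\text{for all $A\in\Ac$.}
\end{equation}
For $u\in\Lip_c(\Omega)$ of arbitrary sign, set $q_u:=q_{u^+}-q_{u^-}$. Then \eqref{key} and the bound $|q_u|\le h|\nabla u|$ still hold. An integrable function is determined by its integrals over the members of $\Ac$, and the right side of \eqref{key} is linear in $u$. Therefore \emph{$u\mapsto q_u$ is a linear map from $\Lip_c(\Omega)$ to $L^1(\Omega)$.}

\smallskip
3. \emph{The field and its divergence.} Given an open set $X\Subset\Omega$, choose $\xi_j\in\Lip_c(\Omega)$ with $\xi_j(x)=x_j$ on $X$, and define
\[
\FF:=-(q_{\xi_1},\dots,q_{\xi_n})\qquad\text{on $X$.}
\]
Since $|q_u-q_v|\le h|\nabla(u-v)|$, these definitions agree a.e.\ on overlaps and determine a field on $\Omega$. Fix $u\in\Lip_c(\Omega)$. At a.e.\ point of $X$, simultaneously for all $a\in\mathbb{Q}^n$,
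\[
|q_u+\FF\cdot a|=|q_{u-a\cdot\xi}|\le h\,|\nabla u-a| .
\]
The choice $u=0$ gives $|\FF|\le h$ a.e. For general $u$, let $a\to\nabla u(x)$ at each such point $x$ with $h(x)<\infty$. This yields
\begin{equation}\label{chain}
q_u=-\FF\cdot\nabla u\qquad\text{a.e.\ in $\Omega$.}
\end{equation}
Taking $A\supset\supp u$ in \eqref{key}, we conclude that $-\int_\Omega\FF\cdot\nabla u\dr x=\int_\Omega u\dr\mu$. Thus $\dv\FF=\mu$ and $\FF\in\DM^1_\loc(\Omega)$. By \eqref{mu}, $|\dv\FF|\le\sigma$ and
\begin{equation}\label{balance}
\Fc(\partial U)=\dv\FF(U)\qquad\text{for every open set $U\Subset\Omega$.}
\end{equation}

\smallskip
4. \emph{Local representation and uniqueness.} Let $0\le u\in\Lip_c(\Omega)$ and $s>0$. Apply \eqref{dens} to $B\cap E_s$, and use \eqref{chain} and \eqref{co2}:
\[
\int_s^\infty\Fc_{E_t}(B)\dr t=-\int_{B\cap E_s}\FF\cdot\nabla u\dr x=-\int_s^\infty\!\!\int_{B\cap\partial^*E_t}\FF\cdot\nu_{E_t}\dr\Hn\dr t .
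\]
Differentiate in $s$, for $B$ in a countable algebra that generates the Borel sets. For a.e.\ $t$, the two sides of \eqref{rep} define finite measures that agree on this algebra, and hence they are equal.

Now let $Q\Subset\Omega$ be an open coordinate box, and choose $u=x_j+\mathrm{const}>0$ on $Q$. By \eqref{rep} and \eqref{local} with $W=Q$,
\begin{equation}\label{faces}
\Fc\big(Q\cap\{x_j=s\},\,Q\cap\{x_j>s\}\big)=-\int_{Q\cap\{x_j=s\}}\FF\cdot e_j\dr\Hn\qquad\text{for a.e.\ $s$.}
\end{equation}
Integration in $s$ shows that $\Fc$ determines $\int_Q\FF\dr x$ for all such $Q$. Hence $\FF$ is unique, even among the locally integrable fields that satisfy only \eqref{faces}.

\smallskip
5. \emph{Assertions {\rm(i)--(iv)}.} If $\phi\in C^1_c(\Omega)$ equals $1$ near $\partial U$, then $(1-\phi)\chi_U\in C^1_c(U)$, so \eqref{zero} gives $m_\phi(U)=\dv\FF(U)$. With \eqref{balance}, this proves the first two equalities in (i).

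In case (ii), the Radon measure $\mu_b:=\chi_U\dv\FF-\dv(\chi_U\FF)$ satisfies $\int\phi\dr\mu_b=m_\phi(U)$ for all $\phi\in C^1_c(\Omega)$. It vanishes in $U$ and in $\Omega\setminus\overline U$, so it is a finite measure on the compact set $\partial U$. Taking $\phi=1$ near $\partial U$ gives $\mu_b(\partial U)=\Fc(\partial U)$.

Finally, choose an open set $X$ with $U\Subset X\Subset\Omega$, so that $\FF\in\DM^1(X)$. By \eqref{balance}, the limit formulas in (i), (iii), and (iv) are Theorems \ref{smooth}, \ref{GG}, and \ref{lip}, respectively, applied in $X$ with $\phi\equiv1$.
\end{proof}

\begin{remark}\label{rem:unique}
The net fluxes $\Fc(\partial U)$ determine only $\dv\FF$, so uniqueness has to refer to a local representation. In Step 2 of the proof of \cite[Theorem 9.1]{CCT}, it refers to \eqref{faces}. (Closed faces are used there, which makes no difference by (c).) Step 4 above gives existence and uniqueness in this same sense, as well as the stronger property \eqref{rep}.
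\end{remark}

\begin{remark}
Since $|\FF|\le h$, a majorant $h\in L^p_\loc(\Omega)$ yields $\FF\in\DM^p_\loc(\Omega)$, for every $1\le p\le\infty$.
\end{remark}

\end{document}
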